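\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
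\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\bd}{\bar d}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Quasianalytic continuation across a boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The article determines the quasianalytic Denjoy-Carleman classes $\cQ_M$ such that every function of class $\cQ_M$ on $[0,1)$ continues across $0$ in some larger quasianalytic class. They are precisely those with $\log M_k=o(k\log k)$. This answers a question of Belotto da Silva, Biborski and Bierstone. The same condition is necessary and sufficient for every one-variable power series with growth $M$ to be the expansion of a function definable in a polynomially bounded $o$-minimal structure containing $\cQ_M$, and for formal solutions with growth $M$ of functional-differential equations to be realized by true solutions. Under this condition, the quasianalytic sum of such a series is either unique or essentially arbitrary.
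\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the continuation of a quasianalytic function across an endpoint of its interval of definition, and the related problem of realizing a divergent power series by a quasianalytic function.

Let $\cQ_M$ be a quasianalytic Denjoy-Carleman class (see Section \ref{sec:quasian}). A function $f\in\cQ_M([0,1))$ need not extend across $0$, either in $\cQ_M$ or in any other quasianalytic Denjoy-Carleman class \cite{L}, \cite[\S5.3]{NSV}, \cite{Th}. This phenomenon is behind the failure of Weierstrass preparation \cite{ABBNZ}, a counterexample to quantifier elimination \cite{Now}, and the need for power substitutions in monomialization \cite{BB}.

There are, however, many quasianalytic classes that are not of Denjoy-Carleman type. Belotto da Silva, Biborski and Bierstone \cite{BBB} proved that a formal solution of a quasianalytic equation $G(x,y)=0$ is the Taylor series of a quasianalytic solution, provided that the class may be enlarged in a way that depends on $G$. They asked whether the same freedom is enough to extend $f$, or to carry out Weierstrass division \cite[Remarks 7.5(3)]{BBB}. For division in three or more variables, a known argument gives a negative answer (see Section \ref{sec:Weier}). For extension, we show that the answer depends on $M$.

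Let $\cF_M$ denote the ring of formal power series whose coefficients satisfy the estimates that define $\cQ_M$, and let $\IR_{\cQ_M}$ denote the $o$-minimal structure generated by $\cQ_M$.

\begin{theorem}\label{thm:main}
The following conditions on a quasianalytic Denjoy-Carleman class $\cQ_M$ are equivalent.
\begin{enumerate}
\item $\log M_k=o(k\log k)$; i.e., $\cQ_M$ lies in every Gevrey class of order $>1$.
\item For every $f\in\cQ_M([0,1))$, there are a quasianalytic class $\cQ'\supseteq\cQ_M$ and $\de>0$ such that $f$ extends to an element of $\cQ'((-\de,1))$.
\item The same holds with $\cQ'$ required only to contain the real-analytic functions.
\item Every $H\in\cF_M$ in one variable is the Taylor series of a $\cC^\infty$ function on some interval $[0,\de)$ that is definable in a polynomially bounded $o$-minimal expansion of $\IR_{\cQ_M}$.
\item Let $G$ be a nonzero germ of class $\cQ_M$. Let $\vp_1,\ldots,\vp_m$ be distinct germs of class $\cQ_M$ at $0\in\IR$, vanishing at $0$ and positive for $x>0$. Then every formal solution $y=H\in\cF_M$ of
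\begin{equation}\label{eq:fde}
G\Big(x,\big(y^{(j)}(\vp_i(x))\big)_{i\le m,\ j\le l}\Big)=0
\end{equation}
is the Taylor series of a $\cC^\infty$ solution on some interval $[0,\de)$.
\end{enumerate}
\end{theorem}

Condition (1) holds for Denjoy's classes $M_k=(\log k)^k$, $(\log k\,\log\log k)^k$, etc. It fails for other quasianalytic classes (Remarks \ref{rem:DC}(2)). In the latter case, there is a function of class $\cQ_M$ for which $0$ is a natural boundary with respect to \emph{every} quasianalytic class that contains the analytic functions.

Statement (4) should be compared with Carleman's theorem that the Taylor homomorphism $\cQ_M\to\cF_M$ is not onto, unless $\cQ_M$ is the analytic class \cite{Carl}. Statement (5) is a counterpart of \cite[Thm.\,1.1]{BBB} for functional-differential equations in one variable; we will obtain a solution $h$ such that $h(x^p)$ is of class $\cQ_M$, for some $p$. Both statements follow from a more precise result.

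\begin{theorem}\label{thm:dich}
Assume that $\log M_k=o(k\log k)$, and let $H\in\cF_M$ be a series in one variable. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is the Taylor series of a function $h\in\cC^\infty([0,\de))$ such that $h(x^p)$ is of class $\cQ_M$ on $[0,\de^{1/p})$, for some $\de>0$ and some positive integer $p$.
\item[(b)] For \emph{every} $h\in\cC^\infty([0,\de))$ that has Taylor series $H$ and is of class $\cQ_M$ on $(0,\de)$, the function $h(x^2)$ belongs to a quasianalytic class $\cQ'\supseteq\cQ_M$.
\end{enumerate}
\end{theorem}

Thus the quasianalytic continuation of a function is either unique and already definable in $\IR_{\cQ_M}$, or can be prescribed arbitrarily, subject only to the obvious conditions in (b). The second alternative occurs in every non-analytic class satisfying (1); see Remarks \ref{rem:last}(2).

To prove Theorem \ref{thm:dich}, we study the relations of class $\cQ_M$ among the series $H^{(j)}(\vp)$, where $\vp$ ranges over the positive Puiseux series. If there is a nontrivial relation, however complicated, we extract from it a system of differential equations with retarded arguments that depend on the unknowns (Section \ref{sec:rel}). Condition (1) allows us to continue holomorphic approximations of $H$ along the real axis by means of this system, with no loss of regularity (Section \ref{sec:reg}). This gives (a). If there is no such relation, every realization of $H$ is quasianalytic (Section \ref{sec:contin}). The necessity of (1) comes from an explicit difference-differential operator that is not solvable at $0$ (Section \ref{sec:counter}).

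The idea of deriving quasianalyticity from a transcendence property of Taylor series is due to Rolin, Sanz and Sch\"afke \cite{RSS}, for solutions of certain analytic differential equations, and to Le Gal and Rolin \cite{LG}, \cite{LR}, for generic or specially constructed functions. Here the series is given in advance, so we have to deal also with the failure of transcendence. Our use of derivations and nonsingular systems is modelled on the work of Wilkie \cite{W} and Kirby \cite{Kir} on exponential fields. The description of $\cQ_M$ by holomorphic approximation goes back to Dyn'kin \cite{Dyn}. Belotto da Silva and Kiro \cite{BK} recently used it to study division and Noetherianity, under growth conditions $(G_\beta)$ which imply (1) when $\beta>0$. The iteration on shrinking domains in Section \ref{sec:reg} is in the spirit of Moser \cite{Mos}, and Section \ref{sec:counter} follows H\"ormander's method for proving nonsolvability \cite{Horm}.

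\section{Quasianalytic classes}\label{sec:quasian}

We use the axioms of \cite{BMselecta}, \cite{BBB}.

\begin{definition}\label{def:quasian}
A \emph{quasianalytic class} $\cQ$ consists of a sheaf of algebras of $\cC^\infty$ functions on each $\IR^n$, containing the polynomials and closed under composition, such that:
\begin{enumerate}
\item if $f\in\cQ$ vanishes on a hyperplane $x_i=c$, then $f/(x_i-c)\in\cQ$;
\item the local inverse of a $\cQ$-mapping with invertible Jacobian matrix is a $\cQ$-mapping;
\item a germ of class $\cQ$ whose Taylor series is zero is itself zero.
\end{enumerate}
\end{definition}

Such a class is closed under differentiation. We will need two theorems that relate these classes to model theory. First, the restrictions to compact boxes of the functions of a quasianalytic class $\cQ$ generate a polynomially bounded $o$-minimal structure $\IR_\cQ$ \cite[\S5]{RSW}. Secondly, the $\cC^\infty$ functions that are locally definable in a polynomially bounded $o$-minimal expansion of the real field form a quasianalytic class \cite{Mil}. Note also that, in such a structure, a definable germ at $0^+$ which is $O(x^k)$ for all $k$ is zero.

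\subsection{Denjoy-Carleman classes}
Let $M=(M_k)$ be a logarithmically convex sequence of positive numbers such that
$$
\sup_{k\ge1}\left(\frac{M_{k+1}}{M_k}\right)^{1/k}<\infty,\qquad \sum_{k}\frac{M_k}{(k+1)M_{k+1}}=\infty .
$$
A $\cC^\infty$ function $f$ is of class $\cQ_M$ if, on every compact subset of its domain, $|\p^\al f|\le AB^{|\al|}\al!\,M_{|\al|}$ for some $A,B$ and all $\al$. Then $\cQ_M$ is a quasianalytic class \cite{BMselecta}. We use the same definition on half-open and closed intervals. A formal power series $\sum c_\al x^\al$ belongs to $\cF_M$ if $|c_\al|\le AB^{|\al|}M_{|\al|}$.

We can assume that $1=M_0\le M_1$. We exclude the analytic class, for which our results are trivial; thus $M_k^{1/k}\to\infty$.

\begin{remarks}\label{rem:DC}
(1) The estimates for composites and inverses in \cite[\S4]{BMselecta} are pointwise. They show that $\cF_M$ is also closed under composition and implicit functions, and that $f(x^2)$ is of class $\cQ_M$ near $0\in\IR$ if $f\in\cQ_M([0,\de))$. In particular, such a germ $f$ is definable in $\IR_{\cQ_M}$.

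\smallskip\noindent
(2) Choose integers $n_0=1$ and $n_{j+1}\ge2n_j$ such that $\sum_{n_j\le k<n_{j+1}}1/(k+1)\ge n_j$. Set $M_0=M_1=1$, and $M_{k+1}=n_jM_k$ for $n_j\le k<n_{j+1}$. Then $M$ satisfies the assumptions above. Since $M_{2n_j}\ge n_j^{n_j}$, it does not satisfy Theorem \ref{thm:main}(1).
\end{remarks}

For $\rho>0$, set $\mu(\rho):=\min_kM_k\rho^k$, and let $k(\rho)$ be the least index at which the minimum is attained. The sequence $M_j\rho^j$ decreases for $j\le k(\rho)$, and $k(\rho)$ increases to $\infty$ as $\rho$ decreases to $0$.

\begin{lemma}\label{lem:mu}
We have $\log M_k=o(k\log k)$ if and only if, for every $K>0$, $\mu(\rho)\le\exp(-\rho^{-K})$ for small $\rho$. In this case, for every $K>0$,
\begin{equation}\label{eq:absorb}
\exp(\rho^{-K})\,\mu(\rho)\le\mu(2\rho)\quad\text{for small }\rho .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $M_k\le k^{\ep k}$ for large $k$. Taking $k=\lfloor(e\rho)^{-1/\ep}\rfloor$ gives $\mu(\rho)\le e^{-k}$. Conversely, $M_k=\sup_\rho\mu(\rho)\rho^{-k}$, by logarithmic convexity. So, if $\mu(\rho)\le\exp(-\rho^{-K})$ for $\rho\le\rho_0$, with $K\ge1$, then $M_k\le\max\{\rho_0^{-k},k^{k/K}\}$.

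Finally, $(2\rho)^{k(2\rho)}\le\mu(2\rho)\le\exp(-(2\rho)^{-K-2})$, so that $k(2\rho)\ge2\rho^{-K}$ for small $\rho$. Now \eqref{eq:absorb} follows from $\mu(\rho)\le2^{-k(2\rho)}\mu(2\rho)$.
\end{proof}

\subsection{Holomorphic approximation}
In this subsection, we assume that $\log M_k=o(k\log k)$, and $\rho,\s$ run over the small powers of $1/2$. If $X\subset\IR^n$ is compact and convex, $X(r)$ denotes its open $r$-neighbourhood in $\IC^n$. A holomorphic function is called \emph{real} if it is real at real points.

An \emph{approximating family} on $X$ is a family of bounded real holomorphic functions $u_\rho$ on $X(c\rho)$ such that
$$
|u_\rho-u_{2\rho}|\le\mu(C\rho)\quad\text{on }X(c\rho),
$$
for some constants $c,C>0$. By \eqref{eq:absorb}, an additional factor $\exp(\rho^{-K})$ on the right does not change the notion. By Cauchy's inequalities, the derivatives of any given order form an approximating family on the sets $X(c\rho/2)$. In particular, they are bounded there uniformly in $\rho$, and converge on $X$. It follows that composites of approximating families are approximating families, when the domains match. We can make $c$ as large as we like by shifting the index.

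\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item A germ of class $\cQ_M$ at $0\in\IR^n$ is the limit of an approximating family on a cube centred at $0$.
\item The limit of an approximating family on $[0,\de]$ belongs to $\cQ_M([0,\de])$.
\item Suitable partial sums of a one-variable series in $\cF_M$, of degrees tending to $\infty$, form an approximating family on $\{0\}$.
\item Let $(u_\rho)$ be an approximating family on the discs $|t|<c\rho$, each of whose Taylor coefficients tends to $0$ with $\rho$. Then $|u_\rho|\le\mu(C'\rho)$ on $|t|<c\rho/2$, for some $C'$ and all small $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be of class $\cQ_M$ near $2X$, where $X=[-r,r]^n$. Expand $f=\sum_{\nu\in\IN^n}c_\nu T_\nu(x/2r)$ in products of Chebyshev polynomials. The periodic function $f(2r\cos\theta_1,\ldots,2r\cos\theta_n)$ is of class $\cQ_M$. Integration by parts therefore gives
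$$
|c_\nu|\le A(1+|\nu|)^{-n-1}(Bj/|\nu|)^jM_j,\qquad j\in\IN,\ \nu\ne0 .
$$
Moreover, $|T_\nu(z/2r)|\le e^{\kappa\rho|\nu|}$ on $X(\rho)$, for some $\kappa$. Set $\Lambda:=2Be^\kappa$ and $k_\rho:=k(\Lambda\rho)$, and let $u_\rho$ be the sum of the terms with $|\nu|\le k_\rho/\rho$. For a term of $u_\rho-u_{2\rho}$, take $j:=\max\{k_{2\rho},\lfloor\rho|\nu|\rfloor\}$. Then $k_{2\rho}\le j\le k_\rho$ and $\rho|\nu|-1\le j\le2\rho|\nu|$. On $X(\rho)$, this term is thus bounded by
$$
Ae^\kappa(1+|\nu|)^{-n-1}M_j(\Lambda\rho)^j\le Ae^\kappa(1+|\nu|)^{-n-1}\mu(2\Lambda\rho).
$$

(2) On $[0,\de]$, we have $|(u_\rho-u_{2\rho})^{(k)}|\le k!\,(c\rho)^{-k}M_{k+1}(C\rho)^{k+1}$. Sum over $\rho$.

(3) If the coefficients are bounded by $AB^jM_j$, let $u_\rho$ be the partial sum of degree $k(2B\rho)$. On $|t|<\rho$, the term of degree $j$ in $u_\rho-u_{2\rho}$ is bounded by $A2^{-j}M_j(2B\rho)^j\le A2^{-j}\mu(4B\rho)$.

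(4) Fix $k$. The $j$th coefficient of $v_\s:=u_\s-u_{2\s}$ is bounded by $(c\s)^{-j}M_k(C\s)^k$. For $j\ge k$, we use $u_\rho=u_{\rho_0}+\sum_{\rho\le\s<\rho_0}v_\s$, with $\rho_0$ fixed. For $j<k$, we use $u_\rho=-\sum_{\s<\rho}v_\s$, which holds coefficientwise. In both cases, the $j$th coefficient of $u_\rho$ is bounded by $C_1\log(1/\rho)(c\rho)^{-j}M_k(C_1\rho)^k$, with $C_1$ independent of $j,k,\rho$. Sum over $j$ and minimize over $k$.
\end{proof}

\subsection{Implicit functions along a formal curve}
Let $\cA$ be any one of the following: the $\cC^\infty$ germs, the germs of class $\cQ_M$, the formal power series, or $\cF_M$. The next lemma is a form of Tougeron's implicit function theorem \cite[Ch.\,III]{Tou}.

\begin{lemma}\label{lem:implicit}
Let $P(t,x,y)\in\cA^d$, where $t\in\IR$, $x\in\IR^n$ and $y\in\IR^d$. Let $(x(t),y(t))$ be a formal solution of $P=0$, along which $\det(\p P/\p y)$ has finite order $e$. Let $N>e$, and let $x_0,y_0$ be the Taylor polynomials of $x(t),y(t)$ of degree $2N$. Then there exists $\Theta(t,\xi)\in\cA^d$, with $\Theta(0,\xi)=0$, such that, near the origin and for $t\ne0$, the equation
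$$
P(t,\,x_0+t^{2N}\xi,\,y_0+t^N\eta)=0
$$
is equivalent to $\eta=\Theta(t,\xi)$.
\end{lemma}

In the formal cases, the equivalence refers to the substitution of formal series for $\xi$ and $\eta$.

\begin{proof}
Let $U(t):=(\p P/\p y)(t,x_0,y_0)$. Then $\det U$ is $t^e$ times a unit. By Taylor's formula, the left-hand side equals $t^NU\eta+t^{2N}R$, where $R\in\cA^d$. Multiplying by $t^{-N}U^{-1}$ gives an equation $\eta+tR_1=0$, with $R_1\in\cA^d$. The ordinary implicit function theorem applies to this equation.
\end{proof}

\section{Regularity estimates}\label{sec:reg}

We order formal series in $t$ by the sign of the leading coefficient.

\begin{proposition}\label{prop:retard}
Assume that $\log M_k=o(k\log k)$. Let $H$ and $Y_1,\ldots,Y_d$ be one-variable series in $\cF_M$, where $Y_1=H(t^p)$. Let $I\subset\{2,\ldots,d\}$ be such that $0<Y_i<t^p$ for all $i\in I$, and set
$$
Z:=\big(Y,\ (H^{(j)}(Y_i))_{i\in I,\,j\le l}\big).
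$$
Suppose that
\begin{equation}\label{eq:retard}
\Delta(t,Z)\,Y'=\Psi(t,Z),
\end{equation}
where the scalar $\Delta$ and the vector $\Psi$ are germs of class $\cQ_M$ at $(0,Z(0))$, and the series $\Delta(t,Z)$ is not zero. Then $Y$ is the Taylor series of an element of $\cQ_M([0,\de])^d$, for some $\de>0$.
\end{proposition}

The proof occupies this section. Partial sums of $Y$ solve \eqref{eq:retard} on a disc of radius comparable to $\rho$, with an error $\mu(C\rho)$. We will continue them to a $\rho$-neighbourhood of a fixed interval. The cost is a factor $\exp(\rho^{-K})$, which is absorbed by \eqref{eq:absorb}.

\subsection{Approximate equations}
Let $N$ exceed the order of $\Delta(t,Z)$. Let $Z_0$ be the Taylor polynomial of $Z$ of degree $N$, and let $w:=(Z-Z_0)/t^N$. As a function of independent variables $(t,w)$, the germ $\Delta(t,Z_0+t^Nw)$ is a power of $t$ times a unit. So \eqref{eq:retard} takes the form
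$$
Y'=t^{-N}\Phi(t,w),
$$
where $\Phi$ is of class $\cQ_M$ at $0$. Let $(\Phi_\rho)$ be an approximating family for $\Phi$ on a cube $X$.

Write $D:=(pt^{p-1})^{-1}d/dt$. Given a holomorphic map $u=(u_1,\ldots,u_d)$, we set, wherever this makes sense,
\begin{gather*}
\psi_i[u]:=u_i^{1/p},\qquad Z[u]:=\big(u,\ ((D^ju_1)\circ\psi_i[u])_{i\in I,\,j\le l}\big),\\
w[u]:=t^{-N}(Z[u]-Z_0),\qquad F_\rho[u]:=t^{-N}\Phi_\rho(t,w[u]).
\end{gather*}

Let $(y_\rho)$ be an approximating family of partial sums of $Y$, with first component $H_\rho(t^p)$, where $(H_\rho)$ is such a family for $H$. Then $Z[y_\rho]$ consists of the polynomials $y_\rho$ and $H_\rho^{(j)}(y_{\rho,i})$. Hence $(w[y_\rho])$ is an approximating family of polynomials, whose coefficients converge to those of $w$.

Put $A:=2+|w'(0)|$. After shifting indices, we can assume that the estimates for $y_\rho$ and $w[y_\rho]$ hold on $|t|<20\rho$, and those for $\Phi_\rho$ on $X(20A\rho)$. Then $t^Ny_\rho'-\Phi_\rho(t,w[y_\rho])$ is an approximating family on the discs $|t|<10\rho$, and its coefficients tend to $0$. By Lemma \ref{lem:approx}(4), there is a function $\ep(\rho)=\mu(C_0\rho)$ such that, for small $\rho$,
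\begin{equation}\label{eq:data}
\begin{aligned}
|\Phi_\rho-\Phi_{2\rho}|&\le\ep(\rho)&&\text{on }X(20A\rho),\\
|y_\rho-y_{2\rho}|&\le\ep(\rho)&&\text{on }|t|<20\rho,\\
|y_\rho'-F_\rho[y_\rho]|&\le\ep(\rho)&&\text{on }\rho\le|t|\le4\rho .
\end{aligned}
\end{equation}

\subsection{The retarded arguments}
We will choose constants $\ga\in(0,1/4]$, $n$, $b$ and $\rho_0$, in this order. The last of these is a power of $1/2$, always taken as small as necessary. Set $\de:=2\rho_0$. For $\rho\le\rho_0$, let $\Om_\rho$ be the $\ga\rho$-neighbourhood of $[0,\de]$ in $\IC$, and set
\begin{gather*}
\Om_\rho^+:=\Om_\rho\cap\{\re t\ge\rho\},\qquad \Om_\rho^-:=\Om_\rho\cap\{\re t\le3\rho\},\\
\Om_\rho(t):=\{\zeta\in\Om_\rho:\re\zeta\le\re t\}.
\end{gather*}
Let $Y^n$ be the Taylor polynomial of $Y$ of degree $n$. We consider real holomorphic maps $v$ on $\Om_\rho$ such that
\begin{equation}\label{eq:apriori}
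|(v-Y^n)^{(j)}(t)|\le C_1(|t|+\rho)^{n-j},\qquad t\in\Om_\rho,\quad j\le l+1 .
\end{equation}

\begin{lemma}\label{lem:lip}
There exist $\ga$, $n$ and $b\ge1$ with the following property, for any given $C_1$ and all sufficiently small $\rho_0$. Suppose that $v$ satisfies \eqref{eq:apriori} and $t\in\Om_\rho^+$. Let $u,\tilde u$ be holomorphic maps that are within $e^{-1/\rho}$ of $v$ on $\Om_\rho(t)$. Then $w[u](t)$ is defined, $(t,w[u](t))\in X(2A\rho)$, and
$$
|F_\rho[u](t)-F_\rho[\tilde u](t)|\le\rho^{-b}\sup_{\Om_\rho(t)}|u-\tilde u| .
$$
\end{lemma}

\begin{proof}
Fix $i\in I$. Let $ct^a$ and $c't^e$ be the leading terms of the Puiseux series $Y_i^{1/p}$ and $t-Y_i^{1/p}$. Then $c,c'>0$ and $a,e\ge1$; moreover, $c'\le1$ if $e=1$. On $\Om_\rho^+$, we have $|t|\ge\rho$ and $|\arg t|\le\ga$. If $n$ is large and $\ga$ is small, then \eqref{eq:apriori} shows that $\psi:=\psi_i[v]$ is defined on $\Om_\rho^+$, using the principal root, and that
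$$
\psi\sim ct^a,\qquad t-\psi\sim c't^e,\qquad 1-\psi'\sim c'e\,t^{e-1},
$$
uniformly as $\rho_0\to0$. Hence, for small $\ga$ and some $c''>0$,
$$
\re\psi(t)\le\re t-c''\rho^e,\qquad|\psi'(t)|\le1-c''\rho^{e-1}.
$$
Let $x$ be the point of $[0,\de]$ nearest to $t$. Then $\psi(x)\in[0,\de]$ and $|\psi(t)-\psi(x)|\le(1-c''\rho^{e-1})\ga\rho$. So there exists $b_1$ such that the disc of radius $2\rho^{b_1}$ about $\psi(t)$ lies in $\Om_\rho(t)$, at distance at least $\rho^{b_1}$ from $0$.

Next, $Z[v]-Z[Y^n]$ and its first derivative are $O(|t|^{n-n_0})$ on $\Om_\rho^+$, with $n_0$ independent of $n$. This follows from \eqref{eq:apriori}, because $|\psi|+\rho=O(|t|)$, and the coefficients of $D^j$ and $(d/dt)D^j$, evaluated at $\psi(t)$, are bounded by a fixed power of $1/|t|$. The polynomial $Z[Y^n]$ agrees with $Z$ to an order that tends to $\infty$ with $n$. For large $n$, therefore,
$$
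w[v]=O(|t|),\qquad w[v]'=w'(0)+O(|t|)\qquad\text{on }\Om_\rho^+ .
$$
Since $(x,w[v](x))\in X$, it follows that $(t,w[v](t))\in X(A\rho)$.

Finally, $\psi_i[u](t)$ and $\psi_i[\tilde u](t)$ lie within $\rho^{b_1}$ of $\psi(t)$, and they differ by at most $|u(t)-\tilde u(t)|$ times a fixed power of $1/\rho$. Cauchy's inequalities on the disc above give
$$
|w[u](t)-w[\tilde u](t)|\le\rho^{-b_2}\sup_{\Om_\rho(t)}|u-\tilde u|,
$$
for a fixed $b_2$. Taking $\tilde u=v$ shows that $(t,w[u](t))\in X(2A\rho)$. The first derivatives of $\Phi_\rho$ are uniformly bounded on this convex set, so the lemma follows.
\end{proof}

\subsection{The iteration}
Set $\la=\la(\rho):=\rho^{-b-1}$, $E(\rho):=e^{\la}\ep(\rho)$, and
$$
V_\rho[u](t):=y_\rho(\rho)+\int_\rho^tF_\rho[u],\qquad t\in\Om_\rho^+ .
$$
We will construct bounded real holomorphic maps $u_\rho$ on $\Om_\rho$, for $\rho\le\rho_0$, such that:
\begin{enumerate}
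\item[(A)] $|u_\rho-y_\rho|\le E(\rho)$ on $\Om_\rho^-$;
\item[(B)] $|u_\rho-V_\rho[u_\rho]|\le E(\rho)$ on $\Om_\rho^+$;
\item[(C)] $|u_\rho-u_{2\rho}|\le e^{2\la}E(2\rho)$ on $\Om_\rho$, if $\rho<\rho_0$.
\end{enumerate}
This is enough to prove the proposition. By (C), $(u_\rho)$ is an approximating family on $[0,\de]$, so its limit is of class $\cQ_M$. By (A) and Cauchy's inequalities, the Taylor series of the limit is $Y$.

By Lemma \ref{lem:mu}, the bounds in (A)--(C) are smaller than $\exp(-\rho^{-K})$, for any given $K$, once $\rho_0$ is small.

Since $\Om_{\rho_0}=\Om_{\rho_0}^-$, we can take $u_{\rho_0}:=y_{\rho_0}$. Now let $\rho<\rho_0$, assume that $u_\s$ has been constructed for $2\rho\le\s\le\rho_0$, and write $v:=u_{2\rho}$.

\medskip\noindent
\emph{Step 1. The map $v$ satisfies \eqref{eq:apriori}, with $C_1$ depending only on $n$ and the family $(y_\s)$.} Given $t\in\Om_\rho$, let $\s$ be the least power of $1/2$ in $[2\rho,\rho_0]$ such that $\re t\le5\s/2$. Then $\s\le2(|t|+\rho)$. Write
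$$
v-Y^n=\sum_{2\rho\le\tau<\s}(u_\tau-u_{2\tau})+(u_\s-y_\s)+(y_\s-Y^n).
$$
The disc of radius $\ga\tau/2$ about $t$ lies in $\Om_\tau$, and the disc of radius $\ga\s/2$ lies in $\Om_\s^-$. By (C), (A) and Cauchy's inequalities, the first two expressions contribute at most $\s^n$ to each derivative of order $\le l+1$. The $j$th derivative of the third is $O(|t|^{n+1-j})$, because the $y_\s^{(n+1)}$ are uniformly bounded on $|t|<10\s$. This proves \eqref{eq:apriori}.

By (A) for $2\rho$ and \eqref{eq:data}, we also have
\begin{equation}\label{eq:inner}
|v-y_\rho|\le2E(2\rho)\quad\text{on }\Om_\rho^- .
\end{equation}
In particular, Lemma \ref{lem:lip} applies to $y_\rho$ at the points of $\Om_\rho^+\cap\Om_\rho^-$.

\medskip\noindent
\emph{Step 2. A contraction.} Write $\|u\|_U:=\sup_U|e^{-\la t}u|$ and $\|u\|:=\|u\|_{\Om_\rho}$. Consider the ball of real holomorphic maps $u$ on $\Om_\rho$ with $\|u-v\|\le e^{-2\la}$. Lemma \ref{lem:lip} applies to its elements. If $t\in\Om_\rho$ and $\re t\ge2\rho$, then $|ds|\le2\,d\re s$ on the segment $[\rho,t]$. Therefore,
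\begin{equation}\label{eq:contract}
|e^{-\la t}(V_\rho[u]-V_\rho[\tilde u])(t)|\le2\rho^{-b}\la^{-1}\|u-\tilde u\|_{\Om_\rho(t)}=2\rho\,\|u-\tilde u\|_{\Om_\rho(t)} .
\end{equation}

Let $\chi$ be a smooth function of $\re t$, with $0\le\chi\le1$ and $|\bar\p\chi|\le1/\rho$, which equals $0$ for $\re t\le2\rho$ and $1$ for $\re t\ge3\rho$. Let $\Gamma:=\Om_\rho\cap\{2\rho\le\re t\le3\rho\}$. For $q$ bounded and holomorphic on $\Gamma$, set
$$
Kq(t):=\frac1\pi\int_\Gamma\frac{e^{\la(t-\zeta)}\,q(\zeta)\,\bar\p\chi(\zeta)}{t-\zeta}\,dA(\zeta).
$$
Then $\bar\p Kq=q\,\bar\p\chi$ in $\Om_\rho$. Moreover, $\|Kq\|\le\|q\|_\Gamma$, since $\Gamma$ has area at most $\rho^2/2$. Hence
$$
\cT u:=\chi V_\rho[u]+(1-\chi)y_\rho-K(V_\rho[u]-y_\rho)
$$
is real and holomorphic on $\Om_\rho$. By \eqref{eq:contract}, $\|\cT u-\cT\tilde u\|\le4\rho\|u-\tilde u\|$.

\medskip\noindent
\emph{Step 3. The map $v$ is almost fixed.} On $\Om_\rho^+\cap\Om_\rho^-$,
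$$
V_\rho[v]-y_\rho=\int_\rho^t\big(F_\rho[v]-F_\rho[y_\rho]\big)+\int_\rho^t\big(F_\rho[y_\rho]-y_\rho'\big)=O(\rho^{-b}E(2\rho)),
$$
by Lemma \ref{lem:lip}, \eqref{eq:inner} and \eqref{eq:data}. If $\re t\ge2\rho$, then $V_\rho[v](t)-V_\rho[v](2\rho)$ differs from $\int_{2\rho}^tF_{2\rho}[v]$ by at most $\rho^{-N}\ep(\rho)$. This integral differs from $v(t)-v(2\rho)$ by at most $2E(2\rho)$, by (B) for $2\rho$. Thus $V_\rho[v]-v=O(\rho^{-b-N}E(2\rho))$ on $\Om_\rho^+$. Since
$$
\cT v-v=\chi(V_\rho[v]-v)+(1-\chi)(y_\rho-v)-K(V_\rho[v]-y_\rho),
$$
we get $\|\cT v-v\|\le\frac12e^\la E(2\rho)\le\frac12e^{-2\la}$. So $\cT$ has a fixed point $u_\rho$ in the ball, and $\|u_\rho-v\|\le e^\la E(2\rho)$. This gives (C).

\medskip\noindent
\emph{Step 4. The improved error.} Let $q:=V_\rho[u_\rho]-y_\rho$. On $\Om_\rho^-$, we have $u_\rho-y_\rho=\chi q-Kq$, so that $\|u_\rho-y_\rho\|_{\Om_\rho^-}\le2\|q\|_\Gamma$. On the other hand,
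\begin{equation}\label{eq:q}
q=(V_\rho[u_\rho]-V_\rho[y_\rho])+(V_\rho[y_\rho]-y_\rho).
\end{equation}
By \eqref{eq:contract} and \eqref{eq:data}, $\|q\|_\Gamma\le2\rho\|u_\rho-y_\rho\|_{\Om_\rho^-}+\ep(\rho)$. Therefore,
$$
\|q\|_\Gamma\le2\ep(\rho),\qquad |u_\rho-y_\rho|\le4e^{3\rho\la}\ep(\rho)\quad\text{on }\Om_\rho^-,
$$
and (A) follows. On $\Om_\rho^+\cap\Om_\rho^-$, \eqref{eq:q} and Lemma \ref{lem:lip} now give $q=O(\rho^{-b}e^{3\rho\la}\ep(\rho))$, and hence (B). For $\re t\ge3\rho$, we have $|u_\rho-V_\rho[u_\rho]|=|Kq|\le2e^{\la/2}\ep(\rho)$, so (B) holds there too.

Proposition \ref{prop:retard} is proved. \qed

\section{Relations among the derivatives of a power series}\label{sec:rel}

Let $\cP:=\bigcup_q\IR\llb t^{1/q}\rrb$, let $\cK$ be its field of fractions, and let $\cP_+$ be the set of positive elements of $\cP$ with no constant term. If $z\in\cP^n$ and $P$ is a $\cC^\infty$ germ at $z(0)$, then $P(z)\in\cP$ denotes the result of substituting $z$ in the Taylor series of $P$.

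Let $\cW$ be the $\cK$-vector space generated by symbols $dz$, $z\in\cP$, subject to the rules
\begin{equation}\label{eq:chain}
d(P(z))=\sum_i\frac{\p P}{\p x_i}(z)\,dz_i\qquad(z\in\cP^n,\ P\text{ of class }\cQ_M\text{ at }z(0)).
\end{equation}
In particular, $d$ is an $\IR$-linear derivation.

\begin{lemma}\label{lem:indep}
Let $\tau=t^{1/q}$, and suppose that $dt,dz_1,\ldots,dz_n$ are linearly independent. If $P$ is a germ of class $\cQ_M$ such that $P(\tau,z)=0$, then $P=0$.
\end{lemma}

\begin{proof}
Since $d\tau\in\cK\,dt$, applying $d$ shows that $(\p P/\p x_i)(\tau,z)=0$ for all $i$. By induction, all derivatives of $P$ with respect to $x$ vanish at $(\tau,z)$. So the Taylor series of $P$ is zero.
\end{proof}

Fix $H\in\cF_M$ in one variable. For $\vp\in\cP_+$ and $j\in\IN$, set
$$
\theta_j(\vp):=d\big(H^{(j)}(\vp)\big)-H^{(j+1)}(\vp)\,d\vp\in\cW .
$$

\begin{definition}\label{def:free}
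We say that $H$ is \emph{free} if the $\theta_j(\vp)$, where $j\in\IN$ and $\vp\in\cP_+$, are linearly independent.
\end{definition}

The linear form $dz\mapsto z'(t)$ annihilates every $\theta_j(\vp)$, but not $dt$. So, if $H$ is free, the $\theta_j(\vp)$ are independent modulo $dt$. Note also that substitution of an element of $\cP_+$ for $t$ is an order-preserving automorphism of $\cP$. It induces a semilinear automorphism of $\cW$, which permutes the $\theta_j(\vp)$ accordingly.

\subsection{Isolated solutions}
Let $\tau=t^{1/q}$ and $a=(a_1,\ldots,a_d)\in\IR\llb\tau\rrb^d$. Suppose that some of the entries, $a_i$ for $i\in I$, are \emph{marked}; marked entries must belong to $\cP_+$. Given $J\in\IN$, an \emph{expression of level} $J$ is a formula
$$
E(\tau,A)=P\big(\tau,\ A,\ (H^{(j)}(\tau^q))_{j<J},\ (H^{(j)}(A_i))_{i\in I,\,j\le l}\big).
$$
Here $A=(A_1,\ldots,A_d)$ are variables, $l\in\IN$, and $P$ is a germ of class $\cQ_M$ at the point given by $\tau=0$, $A=a(0)$. An expression determines an element of $\cF_M$ in the variables $(\tau,A-a(0))$. The expressions of level $J$ form a ring that is closed under each $\p/\p A_i$.

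We call $E$ a \emph{relation} if $E(\tau,a)=0$. We say that $a$ is \emph{isolated} (at level $J$) if there are relations $E_1,\ldots,E_d$ such that $\det(\p E_k/\p A_i)(\tau,a)\ne0$.

\begin{lemma}\label{lem:isolate}
Let $z\in\cP$ and $\vp_1,\ldots,\vp_m\in\cP_+$. Suppose that $dz$ is a linear combination of $dt$, the $\theta_j(t)$ with $j<J$, and the $\theta_j(\vp_i)$ with $j\in\IN$, $i\le m$. Then $z$ is an entry of a tuple that is isolated at level $J$, and whose marked entries agree with the $\vp_i$ to any prescribed order.
\end{lemma}

\begin{proof}
We can replace each $\theta_j(t)$, $j<J$, by $d(H^{(j)}(t))$. The given linear dependence is a consequence of finitely many of the rules \eqref{eq:chain}. Let $a$ be the list of all series whose symbols occur in the dependence or in these rules. Take $a_1=z$, mark the $\vp_i$, and choose $q$ so that $a\in\IR\llb\tau\rrb^d$.

Consider linear combinations of the symbols $da_k$ as vectors in $\cK^d$. Then $dt$, $d(H^{(j)}(t))$, $\theta_j(\vp_i)$ and each of the rules used are gradients at $a$ of relations, of the respective forms
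$$
A_k-\tau^q,\quad A_k-H^{(j)}(\tau^q),\quad A_k-H^{(j)}(A_i),\quad A_k-P(A).
$$
So the gradient of $A_1$ lies in the span of the gradients of the relations.

Choose relations $E_1,\ldots,E_s$ whose gradients form a basis of this span. Split $A=(A',A'')$ so that $\Delta:=\det(\p E/\p A')$ does not vanish at $a$. For each variable $A_k$ in $A''$, Cramer's rule gives a vector field
$$
X_k=\Delta\,\frac{\p}{\p A_k}+\sum_{A_i\text{ in }A'}c_{ki}\,\frac{\p}{\p A_i}
$$
that annihilates $E_1,\ldots,E_s$, and whose coefficients are expressions. By the choice of the $E_i$, $X_k$ takes relations to relations, and $X_kA_1$ is a relation.

For large $N$, Lemma \ref{lem:implicit} provides a formal solution $A(\tau,\xi)\equiv a$ mod $\tau^N$ of $E_1=\cdots=E_s=0$, with $A''=a''+\tau^{2N}\xi$ and $A(\tau,0)=a$. For any expression $E$,
$$
(\Delta\circ A)\,\frac{\p(E\circ A)}{\p\xi_k}=\tau^{2N}\,(X_kE)\circ A .
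$$
Now, $\Delta\circ A$ is a unit of $\IR(\!(\tau)\!)\llb\xi\rrb$. In this ring, the ideal generated by the $E\circ A$, for all relations $E$, is therefore stable under every $\p/\p\xi_k$. It is contained in the ideal $(\xi)$, so it is zero. It follows that $A_1(\tau,\xi)=z$ for all $\xi$.

Choose $\xi(\tau)$, with $\xi(0)=0$, so that $\tilde a:=A(\tau,\xi(\tau))$ has polynomial entries $\tilde a''$. If $N$ is large, then $\Delta(\tau,\tilde a)\ne0$, and the marked entries of $\tilde a$ agree with the $\vp_i$ to the prescribed order. The relations $E_1,\ldots,E_s$ and $A''-\tilde a''(\tau)$ show that $\tilde a$ is isolated.
\end{proof}

\subsection{Series that are not free}

\begin{proposition}\label{prop:nonfree}
Assume that $\log M_k=o(k\log k)$. If $H$ is not free, then $H$ satisfies Theorem \ref{thm:dich}(a).
\end{proposition}

\begin{proof}
Take a nontrivial linear dependence among the $\theta_j(\vp)$. Let $\vp_0$ be the largest $\vp$ that occurs, and let $J$ be the largest $j$ such that $\theta_j(\vp_0)$ occurs. After a substitution, we can assume that $\vp_0=t$. Then Lemma \ref{lem:isolate} applies to $z=H^{(J)}(t)$, with all $\vp_i<t$. So $H^{(J)}(\tau^q)$ is an entry of a tuple $a$ that is isolated at level $J$, and whose marked entries satisfy $0<a_i<\tau^q$.

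By Lemma \ref{lem:implicit} for $\cF_M$, the entries of $a$ belong to $\cF_M$, as series in $\tau$. Set
$$
Y:=\big(H(\tau^q),\ldots,H^{(J)}(\tau^q),\,a\big).
$$
Differentiate the relations $E(\tau,a)=0$ that isolate $a$. We get
$$
\det\Big(\frac{\p E}{\p A}\Big)\,a'=-\Big(\frac{\p E}{\p A}\Big)^{\!*}\,\frac{\p E}{\p\tau},
$$
where $*$ denotes the adjugate. The determinant and the right-hand side are functions of class $\cQ_M$ of $\tau$, $Y$ and finitely many $H^{(j)}(a_i)$, $i\in I$. This equation gives, in particular, the derivative of $H^{(J)}(\tau^q)$. For $j<J$, the derivative of $H^{(j)}(\tau^q)$ is $q\tau^{q-1}H^{(j+1)}(\tau^q)$. Thus $Y$ satisfies a system \eqref{eq:retard}, with $p=q$.

By Proposition \ref{prop:retard}, $H(\tau^q)$ is the Taylor series of a function $g\in\cQ_M([0,\de])$. Since this series involves only powers of $\tau^q$, Taylor's formula shows that $h(x):=g(x^{1/q})$ is $\cC^\infty$ up to $0$, with Taylor series $H$.
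\end{proof}

\section{Quasianalytic continuation}\label{sec:contin}

\begin{proposition}\label{prop:free}
Suppose that $H$ is free. Then $H$ satisfies Theorem \ref{thm:dich}(b).
\end{proposition}

Let $h$ be as in Theorem \ref{thm:dich}(b). We extend $h$ smoothly to the left of $0$, in any way. All expressions in this section are of level $0$. Replacing $H$ by $h$ in an expression $E$ gives a $\cC^\infty$ germ $E^h$.

Let $a$ be isolated by relations $E_1,\ldots,E_d$. By Lemma \ref{lem:implicit}, there is a $\cC^\infty$ curve $\al(\tau)$, with Taylor series $a$, such that $E_k^h(\tau,\al(\tau))=0$ for all $k$. Its germ on $\tau>0$ is unique.

\begin{lemma}\label{lem:transfer}
If $E_0$ is any relation for $a$, then $E_0^h(\tau,\al(\tau))=0$ for small $\tau>0$.
\end{lemma}

\begin{proof}
Suppose first that the marked entries are distinct. Write $E_0,\ldots,E_d$ using germs $P_0,\ldots,P_d$ of class $\cQ_M$ in common variables $(\tau,Z)$. Here $Z$ consists of $A$ and of $r$ further variables, which stand for the $H^{(j)}(A_i)$, $i\in I$, $j\le l$. Let $z\in\IR\llb\tau\rrb^{d+r}$ be the value of $Z$ at $a$.

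The matrix $(\p E_k/\p A_i)(\tau,a)$, $1\le k\le d$, factors through $(\p P_k/\p Z)(\tau,z)$, so the latter has rank $d$. Split $Z=(Z',Z'')$ so that the $d\times d$ minor with respect to $Z'$ is nonzero. Modulo $dt$, the entries of $dz'$ are linear combinations of the $r$ entries of $dz''$. But the span of the entries of $dz$ contains the $r$ forms $\theta_j(a_i)$, which are independent modulo $dt$. Therefore, $dt$ and the entries of $dz''$ are independent.

Apply Lemma \ref{lem:implicit} in the class $\cQ_M$. With $Z''=z_0''+\tau^{2N}\xi$ and $Z'=z_0'+\tau^N\eta$, the equations $P_1=\cdots=P_d=0$ become $\eta=\Theta(\tau,\xi)$. The restriction of $P_0$ to this graph is a germ of class $\cQ_M$ in $(\tau,\xi)$. It vanishes at the formal point $\xi(\tau)=(z''-z_0'')/\tau^{2N}$, whose differentials are independent modulo $dt$. By Lemma \ref{lem:indep}, this restriction is zero. The curve $(\al,(h^{(j)}(\al_i)))$ has Taylor series $z$ and satisfies $P_1=\cdots=P_d=0$. So it lies on the graph for small $\tau>0$, and $P_0$ vanishes on it.

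In general, we use induction on $d$. If two marked entries $a_i,a_k$ coincide, substitute $A_i$ for $A_k$ in $E_0,\ldots,E_d$. The Jacobian matrix of the new $E_1,\ldots,E_d$ has rank $d-1$, so $d-1$ of them isolate the shortened tuple. By induction, the corresponding curve annihilates all the new $E_0^h,\ldots,E_d^h$. By repeating its $i$th entry, we get a curve that must equal $\al$, by uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $\bd z$ denote the class of $dz$ modulo $dt$ and all $\theta_j(\vp)$. Set $\cS:=\{z\in\cP:\bd z=0\}$. By Lemma \ref{lem:isolate}, every $z\in\cS$ is an entry $a_i$ of an isolated tuple. We define $Sz$ to be the germ of $\al_i(t^{1/q})$ on $t>0$.

Isolated tuples remain isolated when we replace $q$ by a multiple, concatenate them, or mark further entries in $\cP_+$. Lemma \ref{lem:transfer}, applied to relations $A_i-A_k$, therefore shows that $Sz$ depends only on $z$. The same lemma gives
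\begin{equation}\label{eq:S}
St=t,\qquad S(P(z))=P(Sz),\qquad S(H^{(j)}(\vp))=h^{(j)}(S\vp),
\end{equation}
for $z\in\cS^n$, $P$ of class $\cQ_M$, and $\vp\in\cS\cap\cP_+$. Since $Sz$ has asymptotic expansion $z$, it does not vanish for small $t>0$, unless $z=0$.

Let $U\subset\IR^n$ be open. We say that $F\in\cC^\infty(U)$ is \emph{compatible} if, for all $z\in\cP^n$ with $z(0)\in U$,
\begin{enumerate}
\item[(i)] $\bd(F(z))=\sum_i(\p F/\p x_i)(z)\,\bd z_i$;
\item[(ii)] $S(F(z))=F(Sz)$, if $z\in\cS^n$.
\end{enumerate}
(In (ii), $F(z)\in\cS$, by (i).) Let $\cQ'(U)$ be the set of $F$ such that $F$ and all its partial derivatives are compatible. This is a local condition. Functions of class $\cQ_M$ are compatible, and so are composites of compatible functions. Hence $\cQ'$ is a sheaf of algebras that contains $\cQ_M$ and is closed under composition and differentiation.

The function $h^{(j)}(x^2)$ is of class $\cQ_M$ away from $0$. If $z(0)=0$, then either $z=0$ or $z^2\in\cP_+$. So $h^{(j)}(x^2)$ is compatible, by the definition of $\bd$ and \eqref{eq:S}. It follows that $h(x^2)\in\cQ'$. It remains to check the axioms of Definition \ref{def:quasian}.

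\smallskip
(1) Suppose that $F=(x_1-c)G\in\cQ'$, and let $G_\beta:=\p^\beta G$. Then $(x_1-c)^{\beta_1+1}G_\beta\in\cQ'$. If $z_1\ne c$, we obtain (i) and (ii) for $G_\beta$ by dividing by powers of $z_1-c$ and of $Sz_1-c$. If $z_1=c$, then $\bd z_1=0$ and $Sz_1=c$. In this case, we use the fact that $G_\beta=(\beta_1+1)^{-1}\p_{x_1}\p^\beta F$ on the hyperplane $x_1=c$.

\smallskip
(2) Let $G$ be a local inverse of a $\cQ'$-mapping $F$, and let $y:=G(z)$. Since $F(y)=z$, we have $\bd z=F'(y)\,\bd y$, and this gives (i) for $G$. If $z\in\cS^n$, then $y\in\cS^n$ and $F(Sy)=Sz$, which gives (ii). The derivatives of $G$ are composites with $G$ of polynomials in the derivatives of $F$ and in $1/\det F'$. So they are compatible too.

\smallskip
(3) Let $g\in\cQ'$ be a function of one variable that is flat at $c$. Applying (ii) with $z=c\pm t$ shows that $g=0$ near $c$. The set of points where $g$ is flat is thus open and closed. Now let $F\in\cQ'$ be flat at a point of $\IR^n$. By restricting $F$ to the lines through this point, we see that $F$ vanishes on a ball about it.
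\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
By Propositions \ref{prop:nonfree} and \ref{prop:free}, at least one of (a), (b) holds. Suppose that $h$ is as in (a). If (b) held for $h+e^{-1/x}$, then some quasianalytic class would contain both $h(x^{2p})$ and $h(x^{2p})+\exp(-x^{-2p})$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
(1)$\implies$(4). In case (a) of Theorem \ref{thm:dich}, the germ of $h$ is definable in $\IR_{\cQ_M}$. In case (b), use the Borel-Ritt theorem to choose $h\in\cC^\infty([0,\de))$ with Taylor series $H$, analytic on $(0,\de)$. The germ of $h$ is then definable in $\IR_{\cQ'}$.

\smallskip
(4)$\implies$(2). Apply (4) to $H(x):=\hat f(-x)$, where $\hat f$ is the Taylor series of $f$ at $0$. Extend $f$ by $h(-x)$ for $x<0$. The extension is $\cC^\infty$, and it is locally definable in the structure given by (4). Take for $\cQ'$ the class of all such functions.

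\smallskip
(2)$\implies$(3) is clear.

\smallskip
(1)$\implies$(5). Regard the $\vp_i$ as distinct elements of $\cP_+$. Since $d\vp_i\in\cK\,dt$, we have $d(H^{(j)}(\vp_i))\equiv\theta_j(\vp_i)$ modulo $dt$. If $H$ were free, Lemma \ref{lem:indep} would give $G=0$. So Proposition \ref{prop:nonfree} provides $h$ as in Theorem \ref{thm:dich}(a). The left-hand side of \eqref{eq:fde}, evaluated at $h$, is flat at $0$ and definable in $\IR_{\cQ_M}$. It therefore vanishes for small $x\ge0$.
\end{proof}

\section{A function with no quasianalytic continuation}\label{sec:counter}

In this section, we assume that condition (1) of Theorem \ref{thm:main} fails, and we show that (3) and (5) fail. By Lemma \ref{lem:mu}, there exist $K\ge1$ and a sequence $\eta\to0$ such that
\begin{equation}\label{eq:bad}
\mu(\eta)>\exp(-\eta^{-K}).
\end{equation}
Fix an odd integer $p>3K+1$, and set $\beta:=1-1/p$.

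\subsection{A difference-differential operator}
Let $\vp(x):=x(1+x^p)^{-1/p}$. Define
\begin{align*}
(Dg)(x)&:=-\tfrac1p\,x^{p+1}g'(x)+\beta x\,g(x),\\
(Tg)(x)&:=\exp\big(\vp(x)^{1-p}-x^{1-p}\big)\,g(\vp(x)),\\
(Rg)(x)&:=g(-x).
\end{align*}
The coefficients of $D$ and $T$ are analytic in a neighbourhood of $[0,1]$. For $x>0$, set
\begin{equation}\label{eq:U}
t:=x^{-p},\qquad U(t):=e^{t^\beta}g(x).
\end{equation}
In terms of $U$, the operator $D$ is $d/dt$, and $T$ is the translation $U(t)\mapsto U(t+1)$. In particular, $DT=TD$. Since $p$ is odd, we also have $RD=-DR$ and $RT=T^{-1}R$, on germs or formal series at $0$. Set
$$
L:=D(T-1)-1,\qquad B:=D(1-TR)-1 .
$$
If $g$ is even, then $TRLg=(D(T-1)-T)g$, so that $(1-TR)Lg=(T-1)g$. Therefore,
\begin{equation}\label{eq:BL}
BLg=g\qquad\text{if $g$ is even.}
\end{equation}

Let $\cX$ be the Banach space of complex-valued functions $f\in\cC^\infty([0,1])$ such that
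$$
\|f\|:=\sup_{k,x}\frac{|f^{(k)}(x)|}{k!\,M_k}<\infty\qquad\text{and}\qquad LB\hat f=\hat f,
$$
where $\hat f$ is the Taylor series at $0$. The second condition is closed, because each coefficient of $LB\hat f$ depends on finitely many coefficients of $\hat f$.

\begin{proposition}\label{prop:nonsolv}
There is a real-valued $f\in\cX$ such that the equation $Lg=f$ has no $\cC^1$ solution on any interval $[0,\de)$.
\end{proposition}

\begin{proof}
Suppose not. Taking real and imaginary parts, we see that $Lg=f$ is solvable near $0^+$ for every $f\in\cX$.

\medskip\noindent
\emph{Step 1. An estimate implied by solvability.} For large $m\in\IN$, the equation $s=2\pi im+\log(1+1/s)$ has a root $s=s_m=2\pi im+O(1/m)$. Expanding the logarithm, we get
$$
s(e^s-1)=1,\qquad \re s=\frac1{8\pi^2m^2}+O(m^{-3})>0 .
$$
For these $s$, define bounded linear functionals on $\cX$ by
$$
\ell_s(f):=\frac1s\int_1^\infty e^{-st+t^\beta}f(t^{-1/p})\,dt .
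$$
Given $g$, and $U$ as in \eqref{eq:U}, set
$$
J_s[g](t):=e^{-st}\big(U(t+1)-U(t)\big)+(s+1)\int_t^{t+1}e^{-s\tau}U(\tau)\,d\tau .
$$
Since $(s+1)e^{-s}=s$, the derivative of $J_s[g]$ is
$$
e^{-st}\big(U'(t+1)-U'(t)-U(t)\big)=e^{-st+t^\beta}(Lg)(t^{-1/p}).
$$
If $g$ is bounded, then $J_s[g](t)\to0$ as $t\to\infty$. So, if $Lg=f$ on $[0,t_0^{-1/p}]$, then
\begin{equation}\label{eq:green}
\int_{t_0}^\infty e^{-st+t^\beta}f(t^{-1/p})\,dt=-J_s[g](t_0).
\end{equation}
The right-hand side is $O(|s|)$. Hence $\sup_s|\ell_s(f)|<\infty$ for every $f\in\cX$. By the Banach-Steinhaus theorem, there is a constant $C$ such that
\begin{equation}\label{eq:BS}
|\ell_s(f)|\le C\|f\|\qquad\text{for all $s=s_m$ and all }f\in\cX .
\end{equation}

\medskip\noindent
\emph{Step 2. Functions that violate the estimate.} Take $\eta$ as in \eqref{eq:bad}. Let $s=s_m$, where $m=\lfloor\eta^{-1/6}\rfloor$, and let $r:=\re s$. Then $\eta\asymp r^3$ and $|s|\asymp r^{-1/2}$. The function
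$$
u(z):=\exp\big((s-z)/z^p\big)
$$
corresponds to $U=e^{st}$. Therefore, $Lu=0$ and $J_s[u]=s+1+1/s$.

At $x_0:=2r$, the exponent $(s-z)/z^p$ has real part $-2^{-p}r^{1-p}$. On the disc $|z-x_0|\le20\eta$, it varies by $O(\eta|s|r^{-p-1})=O(r^{3/2-p})$. On this disc, therefore,
$$
|u|\le\omega:=\exp\big(-c\,\eta^{-(p-1)/3}\big),
$$
where $c>0$ is independent of $\eta$.

Let $\chi$ be a smooth function of $\re z$, with $0\le\chi\le1$ and $|\bar\p\chi|\le1/\eta$, which equals $0$ for $\re z\le x_0$ and $1$ for $\re z\ge x_0+\eta$. On the strip $\Pi:=\{|\im z|<4\eta\}$, set
$$
v(z):=\chi(z)u(z)+\chi(-z)u(-z),\qquad g(z):=v(z)-\frac1\pi\int_\Pi\frac{\bar\p v(\zeta)}{z-\zeta}\,dA(\zeta).
$$
The function $\bar\p v$ is odd, bounded by $\omega/\eta$, and supported in two rectangles of diameter $O(\eta)$. So $g$ is even and holomorphic on $\Pi$, and $g-v=O(\omega)$. Thus, in $\Pi$,
\begin{equation}\label{eq:g}
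g=O(\omega)\ \text{ if }|\re z|\le x_0+10\eta,\qquad g-u=O(\omega)\ \text{ if }\re z\ge x_0-10\eta .
\end{equation}

Let $f:=Lg$, and let $z$ be within $\eta$ of $[0,1]$. Then $f(z)$ is a linear combination, with bounded coefficients, of the values of $g$ and $g'$ at $z$ and $\vp(z)$. Since $0<\vp'\le1$ on $[0,1]$, the point $\vp(z)$ is within $2\eta$ of $[0,1]$. Note also that $x_0^{p+1}=o(\eta)$.

If $\re z\le x_0$, then $|\vp(z)-z|\le\eta$, and we apply Cauchy's inequalities to the first estimate in \eqref{eq:g}. If $\re z\ge x_0$, then $\re\vp(z)\ge x_0-3\eta$, and we apply them to the second, using $f=L(g-u)$. In both cases, $f(z)=O(\omega/\eta)$.

By \eqref{eq:BL}, $f\in\cX$. By Cauchy's inequalities and \eqref{eq:bad},
$$
\|f\|=O\Big(\frac{\omega}{\eta\,\mu(\eta)}\Big)\longrightarrow0,
$$
because $(p-1)/3>K$. On the other hand, \eqref{eq:green} with $t_0=1$, together with \eqref{eq:g}, gives
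$$
\ell_s(f)=-s^{-1}J_s[g](1)=-s^{-1}J_s[u](1)+O(\omega)\longrightarrow-1 .
$$
This contradicts \eqref{eq:BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
Let $f$ be given by Proposition \ref{prop:nonsolv}. Suppose that $f$ has an extension $F$ across $0$ in a quasianalytic class $\cQ'$ that contains the analytic functions. Then $LBF-F$ is a germ of class $\cQ'$ whose Taylor series is zero. So $g:=BF$ is a $\cC^\infty$ solution of $Lg=f$ near $0^+$, a contradiction. Thus (3) fails.

The equation $(Ly)(x^2)=f(x^2)$ is of the form \eqref{eq:fde}, with $\vp_1=x^2$ and $\vp_2=\vp(x^2)$. It has the formal solution $B\hat f\in\cF_M$, but no $\cC^\infty$ solution on any interval $[0,\de)$. Thus (5) fails.
\end{proof}

\section{Remarks on Weierstrass preparation}\label{sec:Weier}

Let $f\in\cQ_M([0,1))$, with $f(0)=0$ and $f'(0)>0$. As observed in \cite[Remarks 7.5(3)]{BBB}, the germ $f(y^2)-x$ admits Weierstrass preparation with respect to $y$ in a quasianalytic class $\cQ'\supseteq\cQ_M$ if and only if $f$ extends across $0$ in $\cQ'$. The normalization of $f$ can always be achieved by adding an affine function. So Theorem \ref{thm:main} has the following consequence.

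\begin{corollary}\label{cor:Weier}
Every germ $f(y^2)-x$ as above admits Weierstrass preparation in some quasianalytic class $\cQ'\supseteq\cQ_M$ if and only if $\log M_k=o(k\log k)$.
\end{corollary}

\begin{remarks}\label{rem:last}
(1) In three variables, no enlargement of the class can restore Weierstrass division. The reason is known; cf.\ \cite{ES}, \cite{PR}. Let $f$ be a germ of class $\cQ_M$ at $0\in\IR$, and suppose that
$$
f(x+y)=q(x,z,y)(y^2+z^2)+r_0(x,z)+y\,r_1(x,z)
$$
in some quasianalytic class. Setting $y=iz$ in the Taylor series shows that $r_0+izr_1$ satisfies the Cauchy-Riemann equations formally, and hence identically. Therefore, $f$ is analytic.

\smallskip\noindent
(2) Let $\cQ_M$ be a non-analytic class satisfying Theorem \ref{thm:main}(1), and let
$$
f(x):=\sum_{\rho=2^{-n}}\frac{\rho^2\mu(\rho)}{x+\rho}.
$$
Then $f\in\cQ_M([0,1))$, and $H(x):=\hat f(-x)$ is a divergent series with positive coefficients. By theorems of T\"acklind, Bang and Bernstein \cite[\S5.2]{NSV}, a function in a quasianalytic Denjoy-Carleman class on $[0,\de)$ whose Taylor coefficients at $0$ are nonnegative has a convergent Taylor series. So $H$ falls under Theorem \ref{thm:dich}(b).

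Thus $f$ has no continuation in any quasianalytic Denjoy-Carleman class, although every $\cC^\infty$ continuation that is analytic for $x<0$ is quasianalytic. In particular, if $h$ is as in Theorem \ref{thm:dich}(b), then the germs of $h$ and $h+e^{-1/x}\sin(1/x)$ each generate an $o$-minimal expansion of $\IR_{\cQ_M}$. These two structures have no common $o$-minimal expansion.

\smallskip\noindent
(3) Our results realize one series at a time, on one side of the origin. We have not shown that several series in $\cF_M$, for example $H(x)$ and $H(-x)$, can always be realized in a common polynomially bounded $o$-minimal structure. Accordingly, we leave open whether $\log M_k=o(k\log k)$ is sufficient for Weierstrass division of arbitrary germs in \emph{two} variables, in a class that depends on the germs. The condition is necessary, by Corollary \ref{cor:Weier}.
\end{remarks}

\end{document}
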